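\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\tH}{\widetilde H}
\newcommand{\tth}{\widetilde\theta}
\newcommand{\re}{\rho_{\mathrm e}}
\newcommand{\ro}{\rho_{\mathrm o}}

\begin{document}

\title{Schramm's formula for two points}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We compute the probability that chordal SLE$_\kappa$, $0<\kappa<8$, passes on the same side of two given interior points. For $4<\kappa<8$ we also compute the probability that it leaves them in the same complementary component. Each answer is a series of conformal blocks with coefficients built from gamma functions. The series converge for almost every $\kappa$, and the remaining values are obtained as limits. For $\kappa=6$ this determines the two percolation probabilities of which only the difference was known.
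\end{abstract}

\section{Introduction}

Two exact formulae are basic in critical planar percolation. The one predicted by Cardy \cite{Cardy} and proved by Smirnov \cite{Smirnov} gives the probability of a crossing between two boundary arcs. The one found by Schramm \cite{Schramm} gives the probability that an interface passes to the left of an interior point. Schramm's formula holds for chordal SLE$_\kappa$ with any $\kappa<8$, and the percolation interface is the case $\kappa=6$.

The same question for \emph{two} interior points is much harder. With one point there is one conformal modulus, and It\^o's formula leads to an ordinary differential equation. With two points there are three moduli. For $\kappa=8/3$ the answer was predicted by Simmons and Cardy \cite{SC} and proved by Beliaev and Johansson Viklund \cite{BV} using conformal restriction. Related observables at $\kappa=4$ are isomonodromic tau functions \cite{Dubedat19}. As far as we know, no formula was available for general $\kappa$ or for percolation.

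Khristoforov, Skopenkov, and Smirnov \cite{KSS} studied the event that the percolation interface leaves two points in one component. Their discrete analytic observable gives the probability that this component is on the left \emph{minus} the probability that it is on the right. It does not give either term.

Two-point functions of loop ensembles in a disk have recently been expressed through conformal blocks. This was done by the bootstrap \cite{DJNS}, by quantum gravity \cite{CJSW}, and by the spectral theory of the SLE loop measure \cite{JSW}. Those works concern boundary conditions without marked points, so there is no interface and only one modulus.

Here we solve the two-point problem for all $\kappa\in(0,8)$ (Theorem~\ref{th-main}) and find the individual percolation probabilities (Corollary~\ref{cor-perc}). The answer is an infinite series. It converges whenever $\kappa$ is Diophantine. At other values, including $\kappa=6$, single terms may have poles, and the formula is to be read as a limit in $\kappa$.

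We write down the series, prove that it is a bounded solution of the SLE equation, and apply optional stopping. Several ingredients are borrowed. Fixing structure constants by moving a degenerate field is Teschner's idea \cite{Teschner}. The elliptic coordinates go back to Zamolodchikov \cite{Zam}; see also \cite{FLNO}. The Loewner flow in these coordinates is a two-slit version of Zhan's annulus equation \cite{Zhan}. The main work is to prove convergence despite small denominators, and to glue the local expansions into one bounded function.

\textbf{Organization of the paper.} The result is in \S\ref{sec-statement} and the lemmas behind it are listed in \S\ref{sec-prelim}. The main arguments occupy \S\ref{sec-proofs}. Three estimates are left to Appendix~\ref{sec-technical}.

\section{Statement}\label{sec-statement}

Let $\Omega$ be a simply connected domain with distinct boundary points $a,b$ and distinct interior points $z,w$. Consider SLE$_\kappa$ from $a$ to $b$, where $0<\kappa<8$, and put
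$$g:=4/\kappa>1/2 .$$
Let $P_{\rm side}$ be the probability that the curve passes on the same side of $z$ and $w$, in the sense of \cite{Schramm}. Let $P_{\rm comp}$ be the probability that $z$ and $w$ lie in the same component of its complement. The two coincide for $\kappa\le4$. We call $\kappa$ \emph{Diophantine} if $|ng-m|\ge cn^{-C}$ for some $c,C>0$ and all integers $n\ge1$ and $m$. Almost every $\kappa$ is Diophantine, and so is every irrational algebraic $\kappa$.

\emph{Coordinates.} Cut $\Omega$ along the hyperbolic geodesic segment from $z$ to $w$. Map the result conformally onto the cylinder $\{0<\operatorname{Im}\alpha<\pi/2\}/2T\mathbb Z$ so that $\partial\Omega$ goes to $\mathbb R/2T\mathbb Z$ and $z,w$ go to $i\pi/2,\ T+i\pi/2$. For the upper half-plane with $z=i$ and $w=i/k$, $k<1$, the inverse map is the Jacobi function $\operatorname{sc}(2K\alpha/\pi,k')$, and $T=\pi K'/2K$. Thus $T$ increases with the hyperbolic distance between $z$ and $w$.

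We identify $a,b$ with their images in $[-T,T]$ and set
$$
\ell_1:=\min(|a|,|b|),\qquad \ell_2:=\bigl||a|-|b|\bigr|,\qquad \ell_3:=T-\max(|a|,|b|),\qquad \sigma:=\operatorname{sign}(ab),
$$
$$
x_1:=e^{-2\ell_1},\qquad x_2:=\sigma e^{-\ell_2},\qquad x_3:=e^{-2\ell_3}.
$$
A configuration is \emph{generic} if all $\ell_i>0$.

\emph{Blocks.} Define
$$
\theta(y):=\sinh\frac y2\prod_{n\ge1}(1-e^{y-2nT})(1-e^{-y-2nT}),\qquad
\tth(y):=\cosh\frac y2\prod_{n\ge1}(1+e^{y-2nT})(1+e^{-y-2nT}),
$$
and $H:=2\theta'/\theta$, $\tH:=2\tth'/\tth$. Consider the operator
\begin{multline}\label{eq-D}
D_a:=\partial_a^2+g\,\partial_T
+\Bigl[(2g-1)\tH(2a)+\Bigl(\frac{3g}2-1\Bigr)\bigl(H(b-a)-\tH(a+b)\bigr)\Bigr]\partial_a\\
+\frac g2\bigl(H(b-a)+\tH(a+b)\bigr)\partial_b,
\end{multline}
and let $D_b$ be obtained by exchanging $a$ and $b$. Written in the variables $\ell_i$, both operators have coefficients that are power series in $x_1,x_2,x_3$. These series converge for $|x_i|<1$ and do not depend on $\sigma$.

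Put $\Delta(\lambda):=(\lambda^2-(g-1)^2)/4g$ and $h:=\Delta(2g-1)=(6-\kappa)/2\kappa$. For signs $\eps,\eps'$ put
$$
E_1:=\Delta(\lambda-\eps g),\qquad E_2:=\Delta(\lambda)-h,\qquad E_3:=\Delta(\lambda-\eps'g).
$$

\begin{proposition}\label{prop-blocks}
Let $\kappa$ be Diophantine, and let $\lambda=2jg-1$ with $j\ge1$ or $\lambda=2jg+1$ with $j\ge0$. There is a unique series
\begin{equation}\label{eq-block}
F_\lambda^{\eps\eps'}=e^{-E_1\ell_1-E_2\ell_2-E_3\ell_3}\sum_{k,l,m\ge0}c_{klm}\,x_1^kx_2^lx_3^m,\qquad c_{000}=1,
\end{equation}
annihilated by $D_a$ and $D_b$. For every $r<1$ we have $\sum|c_{klm}|r^{k+l+m}\le(2+\lambda)^{C(1+\lambda)}$, where $C=C(\kappa,r)$.
\end{proposition}

These are Virasoro conformal blocks in elliptic coordinates, and the $c_{klm}$ are computed one at a time. Indeed, for $|a|<|b|$ the operators $D_a$ and $D_b$ multiply the term with index $(k,l,m)$ by
\begin{equation}\label{eq-symbols}
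d_a:=(l-2k)(l-2k+\eps\lambda)-gl\qquad\text{and}\qquad d_b:=(l-2m)(l-2m+\eps'\lambda)-gl,
\end{equation}
up to terms of higher order.

\emph{Coefficients.} Define $\re$ (upper sign), $\ro$ (lower sign), $A$, and $B$ by
$$
\rho_{\rm e,o}(\lambda):=\frac{\Gamma(\frac\lambda2+g-\frac12)\,\Gamma(\frac\lambda2-g+\frac32)}{\Gamma(\frac\lambda2)\,\Gamma(\frac\lambda2+1)}\left(\frac{\cos\pi g}{\sin\frac{\pi\lambda}2}\pm1\right),
$$
$$
\begin{pmatrix}A(\lambda)\\ B(\lambda)\end{pmatrix}:=\frac{\Gamma(\lambda+1)\,\Gamma(\lambda+2g)}{\Gamma(\lambda+g)\,\Gamma(\lambda+g+1)\sin\pi(\lambda+g)}
\begin{pmatrix}\sin\pi\lambda\\ \sin\pi(\lambda+g)-\sin\pi g\end{pmatrix}.
$$
Given $\lambda_0$, start from $u_{\lambda_0}=v_{\lambda_0}=1/2$ and iterate
\begin{equation}\label{eq-rec}
\begin{aligned}
u_{\lambda+2g}+v_{\lambda+2g}&=A(\lambda)\bigl(\re(\lambda)^2u_\lambda+\ro(\lambda)^2v_\lambda\bigr),\\
u_{\lambda+2g}-v_{\lambda+2g}&=B(\lambda)\bigl(\re(\lambda)^2u_\lambda-\ro(\lambda)^2v_\lambda\bigr).
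\end{aligned}
\end{equation}
Finally, write $G_\lambda[\rho]:=F_\lambda^{++}+\rho\,(F_\lambda^{+-}+F_\lambda^{-+})+\rho^2F_\lambda^{--}$ and
\begin{equation}\label{eq-series}
S_{\lambda_0}:=\sum_{\lambda=\lambda_0,\,\lambda_0+2g,\,\lambda_0+4g,\dots}\Bigl(u_\lambda\,G_\lambda[\re(\lambda)]+\sigma\,v_\lambda\,G_\lambda[\ro(\lambda)]\Bigr).
\end{equation}

\begin{theorem}\label{th-main}
Let $\kappa\in(0,8)$ be Diophantine. In every generic configuration the series below converge absolutely, and
$$
P_{\rm side}=S_{2g-1},\qquad\qquad
P_{\rm comp}=\frac{\Gamma(g)}{\Gamma(2g-1)\,\Gamma(2-g)}\;S_1\quad\text{if }\kappa>4 .
$$
The sums extend analytically to the non-generic configurations, where the equalities remain true. For every other $\kappa\in(0,8)$, respectively $\kappa\in(4,8)$, the probability is the limit of the right-hand side along Diophantine values tending to $\kappa$.
\end{theorem}

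\begin{remark*}
Let $z,w$ tend to the boundary with $\sigma=1$. The second formula reduces to
$$\frac{\Gamma(g)}{\Gamma(2g-1)\Gamma(2-g)}\,x_2^{1-g}\,{}_2F_1(1-g,2-2g;2-g;x_2).$$
For $g=2/3$ this is Cardy's formula. If only $w$ tends to the boundary, the first formula reduces to Schramm's. The corresponding limit of the second formula is the subject of \cite{Dubedat03}.
\end{remark*}

\begin{remark*}
For $\kappa=8/3$ the factors $A$ and $B$ vanish at $\lambda=2g-1$. The leading coefficient of $F^{--}_{2g-1}$ in $x_1,x_3$ is then $(1-x_2)^2(1+\frac65x_2+x_2^2)$, in agreement with the expansion of the Simmons--Cardy formula.
\end{remark*}

\begin{corollary}[Two-point passage formula]\label{cor-left}
Let $p(z)$ be Schramm's probability that the curve passes to the left of $z$. Then the curve passes to the left of both $z$ and $w$ with probability $\frac12\bigl(P_{\rm side}+p(z)+p(w)-1\bigr)$.
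\end{corollary}

\begin{corollary}[Percolation]\label{cor-perc}
Consider critical site percolation on the triangular lattice, with Dobrushin boundary conditions, in a domain bounded by a smooth curve. Let $\Phi$ be the explicit scaling limit of the observable of \cite[Theorem~3.2]{KSS} at the interior points $z\ne w$. Take $P_{\rm side}$ and $P_{\rm comp}$ from Theorem~\ref{th-main} at $\kappa=6$. As the mesh tends to zero:
\begin{enumerate}
\item the probability that the interface passes on the same side of $z$ and $w$ tends to $P_{\rm side}$;
\item the probabilities that $z,w$ lie in one component on its left, and in one component on its right, tend to $\frac12\bigl(P_{\rm comp}\pm\operatorname{Im}\Phi/\sqrt3\bigr)$;
\item the probabilities of the two remaining link patterns of \cite{KSS} tend to $\frac12\bigl(1-P_{\rm comp}\pm\operatorname{Re}\Phi\bigr)$.
\end{enumerate}
\end{corollary}

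\section{Preliminaries}\label{sec-prelim}

We obtain Theorem~\ref{th-main} from an analytic statement about the series. Let $\gamma:=\Gamma(g)/\bigl(\Gamma(2g-1)\Gamma(2-g)\bigr)$. In what follows $U$ denotes either $S_{2g-1}$ or, when $g<1$, the series $\gamma S_1$.

\begin{theorem}[Global solution]\label{th-global}
Let $\kappa$ be Diophantine. Then $U$ extends to a real-analytic function of $T>0$ and distinct $a,b\in\mathbb R/2T\mathbb Z$, and $D_aU=D_bU=0$. For every $T_0>0$ there is $C$ such that
\begin{equation}\label{eq-global}
|U-1|\le C\min\bigl(1,\operatorname{dist}(a,b)^{2g-1}\bigr)\qquad\text{for }T\ge T_0 .
\end{equation}
\end{theorem}

The link with probability is as follows. Let $\psi$ be the inverse of our coordinate map when $\Omega$ is the half-plane. Comparing zeros and poles, we find that the Poisson kernel is
$$
\Pi:=\frac{\psi'(a)\psi'(b)}{(\psi(a)-\psi(b))^2}=\mathrm{const}(T)\,\frac{\tth(2a)\,\tth(2b)}{\theta(b-a)^2\,\tth(a+b)^2}.
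$$

\begin{lemma}[Generator]\label{l-generator}
Run SLE$_\kappa$ from $a$ to $b$ until $z$ or $w$ is swallowed, and record the coordinates $(a,b,T)$ of the slit domain. Up to a time change, they form a diffusion with generator $D_a$. The coordinate $T$ increases.
\end{lemma}

\begin{lemma}[Wave equation]\label{l-wave}
If $D_aU=D_bU=0$, then $K:=\Pi^{g-1/2}(U-1)$ satisfies
$$(\partial_a^2-\partial_b^2)K=VK.$$
Here $V$ is independent of $U$, is real-analytic for all $a,b$ including $a=b$, and is bounded for $T\ge T_0$.
\end{lemma}

We use two standard facts about Virasoro blocks \cite{BPZ,Ribault}. Work in the half-plane with $z,w$ on the imaginary axis and $|z|\ll|a|\ll|b|\ll|w|$, and take central charge $1-6(g-1)^2/g$. Put primary fields of weight $0$ at $z,\bar z,w,\bar w$ and degenerate fields of weight $h$ at $a,b$. For generic $\lambda$, take the block with weights $\Delta(\lambda-\eps g)$, $\Delta(\lambda)$, $\Delta(\lambda-\eps'g)$ in the three consecutive channels, and multiply it by $|a-b|^{2h}$. The result is a monomial times a formal power series in the ratios $z/a$, $a/b$, $b/w$, with coefficients rational in $\lambda$.
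\begin{itemize}
\item[(V1)] \emph{Null-vector equations.} This series is annihilated by the generators of SLE$_\kappa$ from $a$ to $b$ and from $b$ to $a$.
\item[(V2)] \emph{Ward identities.} Expand it in two of the ratios and keep the third finite. Every coefficient is obtained from the leading one by a linear differential operator with rational coefficients. The operator does not depend on the weight in the channel of the finite ratio. If that ratio is $a/b$, the operator is symmetric in $a$ and $b$.
\end{itemize}
The passage from the three ratios to $e^{-\ell_1},x_2,e^{-\ell_3}$ is an invertible formal change of variables. By (V2), a linear relation between analytic continuations of leading coefficients holds for all the other coefficients too.

The leading coefficients are found from \eqref{eq-D}. If $\ell_2,\ell_3\to\infty$ and $|a|<|b|$, then $D_aF=0$ becomes
\begin{equation}\label{eq-ode1}
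f''(a)+(2g-1)\tanh a\;f'(a)+\bigl((g-\tfrac12)^2-\tfrac{\lambda^2}4\bigr)f(a)=0 .
\end{equation}
The leading coefficient of $F^{\eps\eps'}_\lambda$ is the Frobenius solution $f_\eps(a)\sim e^{(\eps\lambda/2+1/2-g)a}$ at $a=+\infty$.

If $\ell_1,\ell_3\to\infty$, put $\mu:=\lambda+g$. The blocks $F^{++}_{\lambda+2g}$ and $F^{--}_\lambda$ have the same outer exponents $E_1=E_3=\Delta(\mu)$. Their leading terms are $e^{-\Delta(\mu)T}\varphi_\pm(x_2)$, where
\begin{equation}\label{eq-ode2}
(1-x)\bigl((x\partial_x)^2-g\Delta(\mu)\bigr)\varphi+(g-1)(1+x)\,x\partial_x\varphi=0,
\end{equation}
$$
\varphi_\pm(x)=|x|^{(1-g\pm\mu)/2}\,{}_2F_1(1-g,\,1-g\pm\mu;\,1\pm\mu;\,x).
$$
In the same limit the leading terms of $F_\lambda^{+-}$ and $F_\lambda^{-+}$ are, up to a function of $T$,
\begin{equation}\label{eq-mixed}
e^{\pm\lambda(|a|+|b|)/2}\,\bigl(e^{\ell_2/2}-\sigma e^{-\ell_2/2}\bigr)^{2g-1}.
\end{equation}

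\begin{lemma}[Connection formulae]\label{l-connection}
\begin{enumerate}
\item The solution $f_++\re f_-$ of \eqref{eq-ode1} is even, and $f_++\ro f_-$ is odd.
\item Near $x=1$, the function $\varphi_-+A(\lambda)\varphi_+$ is $(1-x)^{2g-1}$ times an analytic function.
\item On $x<0$, the function $\varphi_-+B(\lambda)\varphi_+$ is invariant under $x\mapsto1/x$.
\item For $\mu=g-1$ we have $\varphi_+=1$, and $\gamma\varphi_--1$ has the property in item~2.
\end{enumerate}
\end{lemma}

The next lemma turns identities between coefficients into identities between functions.

\begin{lemma}[Sideways continuation]\label{l-sideways}
Let $G\subset\mathbb C$ be a simply connected domain whose points are joined to $y_0\in G$ by paths of bounded length. Let $Q\subset\mathbb C^2$ be a polydisc. Consider
$$
f_{yy}=C_0f_y+C_1f_{\xi_1}+C_2f_{\xi_2}+C_3f
$$
with coefficients holomorphic in $G\times Q$. Assume that $|C_0|,|C_1|,|C_2|\le M$ and $|C_3|\le M^2$, where $M\ge1$. Let the data $f,f_y$ on $\{y_0\}\times Q$ be holomorphic and bounded by $1$. Then there is a unique holomorphic solution in $G\times Q$. On any smaller polydisc it is bounded by $e^{CM}$, where $C$ depends only on the path lengths and the polydiscs.
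\end{lemma}

\begin{lemma}[Continuity]\label{l-continuity}
For a fixed configuration, $P_{\rm side}$ is continuous in $\kappa\in(0,8)$ and $P_{\rm comp}$ is continuous in $\kappa\in(4,8)$.
\end{lemma}

Proposition~\ref{prop-blocks} and the last two lemmas are proved in the appendix. Everything else is proved in the next section.

\section{Proofs}\label{sec-proofs}

\begin{proof}[Proof of Lemma~\ref{l-generator}]
The function $\psi$ is elliptic with periods $2T$ and $2\pi i$, and it is invariant under $\alpha\mapsto i\pi-\alpha$. Hence, in the coordinate $\alpha$, the Loewner flow is given by a meromorphic vector field $X(\alpha)$ whose only poles are the translates of $a$ and $i\pi-a$. The field is $2\pi i$-periodic, vanishes at $i\pi/2$, and satisfies $X(\alpha+2T)=X(\alpha)+2\,dT/dt$. Normalize time so that the residues equal $2$. These properties force
$$X(\alpha)=H(\alpha-a)+\tH(\alpha+a).$$
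Both $H$ and $\tH$ increase by $2$ over a period $2T$, so $dT=2\,dt$. Also $db=X(b)\,dt$.

To find the motion of $a$, compose $\psi$ with a M\"obius map so that $\psi(b)=\infty$, and apply It\^o's formula to the image of the driving function under $\psi^{-1}$. The drift is the constant term of $X$ at $a$ plus $(3-\kappa/2)\psi''(a)/\psi'(a)$. Thus, for a Brownian motion $W$,
$$da=\sqrt\kappa\,dW+\bigl(\tH(2a)+\kappa h\,\partial_a\log\Pi\bigr)dt .$$
We have $\partial_a\log\Pi=\tH(2a)+H(b-a)-\tH(a+b)$. Multiplying the generator by $g/2$ gives \eqref{eq-D}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l-wave}]
Put $K_0:=\Pi^{g-1/2}$. By \eqref{eq-D},
$$D_a-D_b=\partial_a^2-\partial_b^2+2(\partial_a\log K_0)\,\partial_a-2(\partial_b\log K_0)\,\partial_b .$$
This gives the equation with $V=(\partial_a^2-\partial_b^2)K_0/K_0$. In the variables $y=b-a$ and $s=a+b$ we have $\partial_a^2-\partial_b^2=-4\partial_y\partial_s$. Near the diagonal $K_0=|y|^{1-2g}R$, where $R=1+O(y^2)$ is analytic. The only possibly singular term of $V$ is a multiple of $R_s/(yR)$, and it is regular. The product formulae for $\theta,\tth$ show that all bounds are uniform in $T\ge T_0$.
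\end{proof}

\begin{proof}[Proof of Lemma~\ref{l-connection}]
1. Put $n_\pm:=\frac g2-\frac14\pm\frac\lambda4$. The even and odd solutions of \eqref{eq-ode1} are
$$
{}_2F_1(n_-,n_+;\tfrac12;-\sinh^2a)\qquad\text{and}\qquad \sinh a\;{}_2F_1(n_-+\tfrac12,n_++\tfrac12;\tfrac32;-\sinh^2a).
$$
By the connection formula at infinity, their coefficients of $f_+$ are, up to factors independent of $\lambda$,
$$
\frac{2^{-\lambda/2}\,\Gamma(\lambda/2)}{\Gamma(n_+)\,\Gamma(\frac12-n_-)}\qquad\text{and}\qquad
\frac{2^{-\lambda/2}\,\Gamma(\lambda/2)}{\Gamma(n_++\frac12)\,\Gamma(1-n_-)} .
$$
The coefficients of $f_-$ are obtained by $\lambda\mapsto-\lambda$. The reflection and duplication formulae turn the two ratios into $\re$ and $\ro$.

2. The exponents of \eqref{eq-ode2} at $x=1$ are $0$ and $2g-1>0$. By Gauss's formula,
$$\varphi_\pm(1)=\frac{\Gamma(1\pm\mu)\,\Gamma(2g-1)}{\Gamma(g\pm\mu)\,\Gamma(g)} .$$
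Hence $-\varphi_-(1)/\varphi_+(1)=A(\lambda)$.

3. Put $\widehat\varphi_\pm:=\varphi_\pm/\varphi_\pm(1)$. For $x<0$ the connection formula at infinity reads
$$
\pm\sin\pi\mu\;\widehat\varphi_\pm(x)=-\sin\pi g\;\widehat\varphi_\pm(1/x)+\sin\pi(g\mp\mu)\;\widehat\varphi_\mp(1/x).
$$
Therefore $\cos\frac{\pi(\mu+g)}2\,\widehat\varphi_+-\cos\frac{\pi(\mu-g)}2\,\widehat\varphi_-$ is invariant. It remains to note that
$$B(\lambda)=A(\lambda)\cos\tfrac{\pi(\lambda+2g)}2\big/\cos\tfrac{\pi\lambda}2 .$$
At $\lambda=1$, where $\varphi_-(1)=0$, the claim follows by continuity.

4. For $\mu=g-1$ Gauss's formula gives $\varphi_-(1)=1/\gamma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th-global}]
Fix $T_0$ and put $L:=\min(1,T_0/100)$. All estimates below are uniform in $T\ge T_0$. We write $\Lambda$ for any quantity bounded by $(2+\lambda)^{C(1+\lambda)}$.

\emph{Step 1: generic configurations.} By Stirling's formula and the Diophantine condition, $\re,\ro,A,B$ grow at most polynomially along our sequence of $\lambda$. So all coefficients in \eqref{eq-series} are at most $\Lambda$.

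All exponents $E_i$ that occur are nonnegative, because $\lambda\ge2g-1$ and $|\lambda\pm g|\ge|g-1|$. Moreover $E_i=\lambda^2/4g+O(\lambda)$. By Proposition~\ref{prop-blocks}, each term of $U$ is at most $\Lambda e^{-\sum E_i\ell_i}$ when all $\ell_i\ge L$. Since $\sum\ell_i=T$, the series converges in this region and its sum is bounded. The same holds in a complex neighborhood, so the series may be differentiated termwise.

\emph{Step 2: continuation across the walls.} Call the \emph{$i$-th wall} the region where $\ell_i\le L$ and the other two lengths are at least $3L$. The symmetries $a\leftrightarrow b$, $\alpha\mapsto-\alpha$, and $\alpha\mapsto T-\alpha$ preserve the pair of equations and the series $U$. The last one exchanges $\eps,\eps'$ and the first and third walls. So it suffices to treat the first two walls, with $b>0$.

For the first wall use the variables $y=a$, $\xi_1=e^{-b}$, $\xi_2=x_3$, and divide a block by $e^{-E_2b-E_3(T-b)}$. For the second wall use $y=b-|a|$, $\xi_1=e^{-2b}$, $\xi_2=e^{2b-2T}$, and divide by $e^{-E_1b-E_3(T-b)}$.

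In both cases $D_aF=0$ takes the form in Lemma~\ref{l-sideways}, with $M=O(1+\lambda)$. Here $Q$ is a polydisc about $0$, slightly larger than the range of $\xi$ on the wall. The coefficients are holomorphic for complex $|y|<\frac32L$, except for a pole at $y=0$ on the second wall with $\sigma=1$. In that case we continue along an annulus around $0$. By Proposition~\ref{prop-blocks}, the Cauchy data at $y_0=L$ are at most $\Lambda$. Hence each block continues across the $i$-th wall, and the continuation is bounded by
\begin{equation}\label{eq-wall}
\Lambda\exp\Bigl(-\sum_{i'\ne i}E_{i'}\ell_{i'}\Bigr).
\end{equation}
These bounds are summable over $\lambda$, uniformly in $T\ge T_0$.

The continued blocks are holomorphic in $\xi\in Q$. So a linear relation between them holds as soon as it holds for every Taylor coefficient in $\xi$. By (V2), for generic $\lambda$ it suffices to check the leading coefficient.

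The same is then true at our values of $\lambda$. Indeed, a fixed Taylor coefficient in $\xi$ is a series in one variable. Its recursion can be solved with nonzero symbols \eqref{eq-symbols} that grow quadratically; see the proof of Proposition~\ref{prop-blocks}. So this coefficient and its continuation depend continuously on $\lambda$.

\emph{Step 3: the first and third walls.} Group the terms of $U$ by $\lambda$ and $\eps'$. By Lemma~\ref{l-connection}(1), the combination $F_\lambda^{+\eps'}+\re F_\lambda^{-\eps'}$ continues from $a>0$ to the same combination for $a<0$. The combination $F_\lambda^{+\eps'}+\ro F_\lambda^{-\eps'}$ continues to minus itself. In \eqref{eq-series} the second one is multiplied by $\sigma$, which also changes sign. So $U$ is analytic across these walls.

\emph{Step 4: the second wall.} Now group the terms by the pair $(E_1,E_3)$. There are three kinds of groups.
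\begin{enumerate}
\item[(i)] A single block $F_\lambda^{+-}$ or $F_\lambda^{-+}$, with leading term \eqref{eq-mixed}.
\item[(ii)] A pair $F_\lambda^{--}$, $F^{++}_{\lambda+2g}$. By \eqref{eq-rec}, its leading coefficient is proportional to $\varphi_-+A\varphi_+$ if $\sigma=1$, and to $\varphi_-+B\varphi_+$ if $\sigma=-1$.
\item[(iii)] The first block $F^{++}_{\lambda_0}$. Its coefficient in $S_{\lambda_0}$ is $(1+\sigma)/2$.
\end{enumerate}

Let $\sigma=-1$. Then (iii) is absent. The leading coefficients of (i) and (ii) are invariant under $y\mapsto-y$ at fixed $|a|+|b|$, by \eqref{eq-mixed} and Lemma~\ref{l-connection}(3). So each group continues to the same group on the other side of the wall, and $U$ is analytic across it.

Let $\sigma=1$. By uniqueness in Proposition~\ref{prop-blocks}, $F^{++}_{2g-1}=1$ and $F_1^{++}=F_{-1}^{--}$. So in $U-1$ the group (iii) either cancels or becomes $\gamma F_{-1}^{--}-F^{++}_{2g-1}$. By \eqref{eq-mixed} and Lemma~\ref{l-connection}(2),(4), the leading coefficient of every group in $U-1$ is $y^{2g-1}$ times an analytic function.

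By (V2), all the other Taylor coefficients are $y^{2g-1}$ times meromorphic functions. They have no poles at $y=0$. Indeed, the first coefficient with a pole would contradict the indicial equation, whose roots are $0$ and the irrational number $2g-1$. Hence $y^{1-2g}$ times each group is holomorphic in $|y|\le L$. By the maximum principle it obeys \eqref{eq-wall} there. This proves \eqref{eq-global} on the wall.

The equation $(D_a+D_b)U=0$ is invariant under $y\mapsto-y$ at fixed $a+b$. The same indicial equation therefore shows that $y^{1-2g}(U-1)$ is even in $y$. Thus $K=\Pi^{g-1/2}(U-1)$ is analytic across the diagonal.

\emph{Step 5: the corners.} It remains to treat the $4L$-neighborhoods of the four points with $a,b\in\{0,T\}$. Since $L$ can be taken arbitrarily small, we already know that $K$ is analytic away from these points.

Consider $(0,0)$. Solve the wave equation of Lemma~\ref{l-wave} with the Cauchy data of $K$ on the segment $b=10L$, $|a|\le25L$. This segment lies in the regions treated above, so the data are analytic and uniformly bounded. The solution is analytic, also in $T$, and uniformly bounded in the triangle of determinacy. That triangle contains the required neighborhood. The solution agrees with $K$ near the segment, and hence everywhere in the punctured triangle by analytic continuation. This extends $U$ and gives \eqref{eq-global}.

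The other corners are treated in the same way. Near $(0,T)$ and $(T,0)$ we use that $\Pi$ varies only by a bounded factor over the triangle. The equations $D_aU=D_bU=0$ persist by analyticity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th-main}]
By Lemma~\ref{l-continuity} we may assume that $\kappa$ is Diophantine. Realize the curve in the half-plane from $0$ to $\infty$, and let $Z_t,Z_t'$ be the images of $z,w$ under the centered Loewner map. Let $\tau\le\infty$ be the first time at which one of the two points is swallowed. For $t<\tau$, let $M_t$ be the value of $U$ at the configuration of the slit domain. By Lemma~\ref{l-generator} and Theorem~\ref{th-global}, this is a bounded martingale. It suffices to show that $M_{\tau-}$ is the conditional probability of the required event.

Recall from \cite{Schramm} that, as $t$ increases to the swallowing time of $z$, the argument of $Z_t$ tends to $0$ or $\pi$ according to the side of passage. For $\kappa>4$, two points are swallowed simultaneously exactly when they lie in the same component.

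\emph{Case 1: $z,w$ lie in the same component.} Their hyperbolic distance stays below their distance in that component, so $T$ is bounded. The harmonic measure from $z$ of one of the two arcs between $a$ and $b$ tends to $0$. Hence $\operatorname{dist}(a,b)\to0$, and $M_t\to1$ by \eqref{eq-global}. Both events hold in this case.

\emph{Case 2: $\kappa\le4$ and $z,w$ lie on opposite sides.} One of the arguments of $Z_t,Z'_t$ tends to $0$ and the other to $\pi$. So the geodesic joining $a$ and $b$ separates $z$ from $w$, and its distance from both points tends to infinity. This means that $\sigma=-1$ and $\ell_1,\ell_3\to\infty$. By Step~1 of the previous proof and by \eqref{eq-wall}, only terms with $E_1=E_3=0$ can survive. The only such term is $F^{++}_{2g-1}$, and its coefficient is $(1+\sigma)/2=0$. So $M_t\to0$, as required.

\emph{Case 3: $\kappa>4$ and one point, say $z$, is swallowed first.} Then $Z_t\to0$ and $\operatorname{Im}Z_t/|Z_t|\to0$, while $Z'_t$ tends to an interior point. It follows that $\ell_1,\ell_2\to\infty$, and that $\ell_3$ has a finite limit with $\sinh\ell_3=|\cot\arg Z'_\tau|$. Only terms with $E_1=E_2=0$ can survive.

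In $\gamma S_1$ there are no such terms, because $\lambda\ge1>2g-1$. So $M_t\to0$, as required for $P_{\rm comp}$.

In $S_{2g-1}$ the surviving terms have $\lambda=2g-1$ and $\eps=+$. For this $\lambda$, the even solution of \eqref{eq-ode1} is $1$, and the odd one is a normalized primitive of $\cosh^{1-2g}$. Therefore
$$
M_{\tau-}=\frac12+\frac\sigma2\int_0^{\ell_3}\cosh^{1-2g}s\,ds\Big/\int_0^\infty\cosh^{1-2g}s\,ds .
$$
Here $\sigma=1$ exactly when $Z_t$ and $Z'_t$ are eventually on the same side of the imaginary axis. By the Markov property and Schramm's formula, the displayed expression is the conditional probability that the rest of the curve leaves $w$ on the same side as $z$. This is what is required for $P_{\rm side}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor-left}]
The probabilities of passing to the left of both points and to the right of both points have sum $P_{\rm side}$ and difference $p(z)+p(w)-1$.
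\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor-perc}]
The interface converges to SLE$_6$ in the uniform topology on curves \cite{Smirnov,CN}, and the limit almost surely avoids $z$ and $w$. This gives item~1. It also shows that points in one component of the limit are eventually in one lattice component.

Conversely, suppose the limit separates them by touching itself or the boundary, while the lattice interface does not. This forces six arms near an interior point or three arms near a boundary point. Such events have vanishing probability, as in \cite{CN}. So the sum of the two probabilities in item~2 tends to $P_{\rm comp}$, and the sum of those in item~3 tends to $1-P_{\rm comp}$. Their differences tend to $\operatorname{Im}\Phi/\sqrt3$ and $\operatorname{Re}\Phi$ by \cite[Lemma~3.1 and Theorem~3.2]{KSS}.
\end{proof}

\appendix
\section{Proofs of technical lemmas}\label{sec-technical}

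\begin{proof}[Proof of Proposition~\ref{prop-blocks}]
\emph{Existence and uniqueness.} For generic $\lambda$, a formal solution in $e^{-\ell_1},x_2,e^{-\ell_3}$ exists by (V1) and Lemma~\ref{l-generator}. The symbols \eqref{eq-symbols} do not vanish together at a nonzero index, even if $k,m$ are allowed to be half-integers. The operators contain only integer powers of $x_1,x_3$. So the normalized solution is unique and has the form \eqref{eq-block}.

Now let $\lambda=2jg\mp1$ and $n:=l-2k$. Then
$$d_a=n(n\mp\eps)+g\,(2j\eps n-l).$$
Since $g$ is irrational, $d_a=0$ forces $l=2j\eps n$ and $n\in\{0,\pm\eps\}$. Then $l$ is even, so $n$ is even, and $k=l=0$. Likewise $d_b=0$ forces $l=m=0$. Thus at every nonzero index one of the symbols is nonzero. By induction, the rational functions $c_{klm}(\lambda)$ are regular at our $\lambda$, and their values give the unique solution.

\emph{A change of gauge.} By \eqref{eq-D},
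$$D_a+D_b=\partial_a^2+\partial_b^2+2g\,\partial_T+2\nabla\log Y\cdot\nabla,\qquad Y:=\bigl|\theta(b-a)\tth(a+b)\bigr|^{1-g}\bigl(\tth(2a)\tth(2b)\bigr)^{g-1/2},$$
where $\nabla=(\partial_a,\partial_b)$. The function $Y$ is an exponential times a power series $Y_0$ that converges and does not vanish in the unit polydisc. So it suffices to estimate the coefficients $\widetilde c_\nu$ of $Y_0F$, where $\nu=(k,l,m)$. After conjugation by $Y_0$, the operator $D_a+D_b$ differs from its constant part only by a term of order zero. Each of $D_a,D_b$ differs from its constant part by terms of order at most one in $\partial_a,\partial_b$.

\emph{The estimate.} Put $k_1:=l-2k+\eps\lambda/2$ and $k_2:=l-2m+\eps'\lambda/2$. Then
$$d_a-d_b=k_1^2-k_2^2,\qquad d_a+d_b=k_1^2+k_2^2-\lambda^2/2-2gl .$$
Fix $R\in(r,1)$, and let $M_N$ be the maximum of $|\widetilde c_\nu|R^{|\nu|}$ over $|\nu|:=k+l+m\le N$. For $|\nu|=N$ the equations give
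$$
|(d_a+d_b)\,\widetilde c_\nu|R^N\le CM_{N-1},\qquad
\max(|d_a|,|d_b|)\,|\widetilde c_\nu|R^N\le C(1+|k_1|+|k_2|)M_{N-1},
$$
with $C\ge1$ independent of $\lambda$ and $\nu$. Hence $|\widetilde c_\nu|R^N\le M_{N-1}$ unless
$$|d_a+d_b|\le C\qquad\text{and}\qquad\bigl||k_1|-|k_2|\bigr|\le4C .$$

Call such indices \emph{exceptional}. There are only $O(1+\lambda+\sqrt N)$ of them with $|\nu|\le N$. Indeed, the first inequality gives $k_1^2=O(1+\lambda^2+N)$. Given $k_1$, the second leaves $O(1)$ choices of $k_2$. The first then leaves $O(1)$ choices of $l$.

At an exceptional index, one of $d_a,d_b$ is a nonzero element of $\mathbb Z+g\mathbb Z$ whose coefficients are polynomially bounded in $\lambda$ and $N$. By the Diophantine condition, $|\widetilde c_\nu|R^N\le(2+\lambda+N)^{C'}M_{N-1}$. Altogether
$$M_N\le(2+\lambda+N)^{C''(1+\lambda+\sqrt N)} .$$
Multiply by $(N+1)^2(r/R)^N$ and sum separately over $N\le\lambda^2$ and $N>\lambda^2$. This gives the stated bound.
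\end{proof}

\begin{proof}[Proof of Lemma~\ref{l-sideways}]
The equation determines all Taylor coefficients at $y_0$, which gives uniqueness. For existence, integrate the equation from $y_0$ and iterate. Consider a term of the resulting series that contains $C_0$ exactly $i$ times, a $\xi$-derivative $n$ times, and $C_3$ exactly $m$ times. It involves at least $i+2n+2m$ nested integrations in $y$. Apply Cauchy's estimate $n$ times, each time shrinking the polydisc by a fraction $1/n$ of the available margin. The sum of all such terms is then at most
$$
C\,\frac{(CM)^{i+n+2m}\,n^n}{(i+2n+2m)!}\le C\,\frac{(CM)^i}{i!}\cdot\frac{(eCM)^n}{n!}\cdot\frac{(CM)^{2m}}{(2m)!}.
$$
Summation over $i,n,m$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l-continuity}]
Drive all the curves by $\sqrt\kappa\,W$ with one Brownian motion $W$. Fix $\kappa_0$ and $\delta>0$. We stop the $\kappa_0$-flow at a time before $\tau$. By continuous dependence of the Loewner flow on the driving function, the pair $(Z,Z')$ at that time converges almost surely as $\kappa\to\kappa_0$.

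For $P_{\rm side}$, stop when one of the two arguments comes within $\delta$ of $\{0,\pi\}$. By Schramm's formula, the side of that point is then determined up to probability $o(1)$ as $\delta\to0$, uniformly in $\kappa$ near $\kappa_0$. The conditional probability for the other point is given by the same formula, which is continuous in $\kappa$ and in the point. Let $\kappa\to\kappa_0$ and then $\delta\to0$.

For $P_{\rm comp}$, stop when $|Z-Z'|\le\delta|Z|$ or $|Z/Z'|\notin(\delta,1/\delta)$. This happens before $\tau$, by Cases~1 and~3 above. In the first situation, the points can be separated only if the curve meets a disc of radius $O(\delta|Z|)$ about $Z$. This has probability $o(1)$ by the interior and boundary one-point estimates \cite{Beffara,AK}. In the second situation, the smaller point is swallowed first with probability $1-o(1)$. This follows by scaling, since for $\kappa>4$ the hull swallows a neighborhood of its starting point immediately \cite{RS}. Both estimates are locally uniform in $\kappa\in(4,8)$, and we conclude as before.
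\end{proof}

\end{document}
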